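\documentclass[prb,aps,preprint,tightenlines,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Many-body spin dephasing in $n$-type GaAs quantum wells to all orders in the Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the D'yakonov-Perel' spin dephasing of a dilute, nondegenerate electron gas in a GaAs (100) quantum well from the kinetic Bloch equations, to all orders in the Coulomb interaction. The exact two-body collision multiplies the Born transport rate by $\tanh z/z$ and the Hartree-Fock precession of the spin current by $1/\cosh z$, where $z/\pi$ is the Sommerfeld parameter. For narrow wells and small spin polarization, we prove that the Coulomb-limited dephasing time in the motional-narrowing regime lies between $1$ and $52/49$ times a single explicit integral, at any coupling strength. The same holds, at any screening length, for the nondegenerate limit of the model solved numerically by Weng and Wu [cond-mat/0305686]. We also give bounds for arbitrary polarization and with phonon and impurity scattering. In dilute GaAs wells the Born approximation requires $T\gg314$~K. It overestimates the Coulomb-limited dephasing time by a factor of at least 1.4 at 300~K and 1.8 at 120~K. In the Born limit itself we fix the numerical coefficient to 1\% and correct its published value by a factor of about four.
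\end{abstract}

\maketitle

Every proposal in semiconductor spintronics\cite{wolf} depends on how long an electron gas keeps its spin. In $n$-type GaAs quantum wells (QW's) at high temperature, this time is set by the D'yakonov-Perel' (DP) mechanism,\cite{dp} in which scattering interrupts the precession of the spins in a momentum-dependent field. Wu and Ning\cite{wuning} and Glazov and Ivchenko\cite{gi1} pointed out that electron-electron collisions take part in spin dephasing, although they conserve both total spin and total momentum. Weng and Wu\cite{ww} solved numerically the kinetic Bloch equations with Coulomb, phonon and impurity scattering, and obtained dephasing times close to those measured in narrow wells.\cite{mali} They also predicted that the Hartree-Fock (HF) term slows the dephasing at high polarization.\cite{ww2} The effects of the collisions\cite{leyland} and of the HF term\cite{stich} have since been observed.

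The theory has been extended to better treatments of screening, to degenerate electrons and to first-principles band structures.\cite{gi2,review,mower,xu} These works treat the collisions in the Born approximation. Marchetti and co-workers have questioned this approximation for bulk GaAs, and have compared the Born and exact total cross sections numerically.\cite{marchetti} Exact two-body amplitudes are used for spin diffusion in atomic gases, where the forces have short range.\cite{ll,atoms} To our knowledge, the Coulomb-limited DP time of a QW has not been obtained beyond the Born approximation. In this communication we obtain it for a dilute gas, with the collisions and the HF term summed to all orders and with proved error bounds. The main results are Eqs.~(\ref{coul}), (\ref{main}) and (\ref{disc}).

We use the model of Ref.~\onlinecite{ww}: a (100) QW of width $a$ grown along $z$, with one occupied subband, a moderate in-plane magnetic field ${\bf B}$ and a strictly two-dimensional interaction. With $\hbar=1$,
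\begin{gather}
H=\sum_{{\bf k}\sigma\sigma'}\Bigl\{\frac{k^2}{2m^*}\delta_{\sigma\sigma'}
+[g\mu_B{\bf B}+{\bf h}({\bf k})]\cdot\frac{\boldsymbol\sigma_{\sigma\sigma'}}{2}\Bigr\}
c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma'}+H_I ,\\
h_x=\gamma k_x(k_y^2-\pi^2/a^2),\qquad h_y=\gamma k_y(\pi^2/a^2-k_x^2),\qquad h_z=0 .
\end{gather}
Here $H_I$ contains the Coulomb interaction $e^2/\kappa_0r$ and the coupling to phonons and nonmagnetic impurities.

We make two physical approximations. First, the gas is dilute. Let $N$ be its density, $k_T=(2m^*k_BT)^{1/2}$, $\ell=e^2/\kappa_0k_BT$, and let $q_0=2\pi N\ell$ be the screening wave number. We assume $2\pi N\ll k_T^2$ and, for the unscreened results, $q_0\ll\min(k_T,1/\ell)$. The coupling $k_T\ell$ is arbitrary. Second, we work to leading order in the ratio of the spin-orbit and Zeeman frequencies to the collision rate, which is the motional-narrowing regime. The inequalities below are exact within these approximations.

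The kinetic Bloch equations for the $2\times2$ density matrix are
\begin{equation}
\dot\rho_{\bf k}=-\tfrac i2\bigl[(g\mu_B{\bf B}+{\bf h})\cdot\boldsymbol\sigma,\rho_{\bf k}\bigr]
+\dot\rho_{\bf k}|_{ee}+\dot\rho_{\bf k}|_{sp},
\label{kbe}
\end{equation}
where the last term is the single-particle scattering by phonons and impurities. For $\dot\rho|_{ee}$ we take the binary-collision term for identical fermions,\cite{ll} written in two dimensions. Regard $R(\alpha)=\rho_{{\bf k}_1}\otimes\rho_{{\bf k}_2}$ as a function of the direction $\alpha$ of ${\bf p}=({\bf k}_1-{\bf k}_2)/2$, at fixed $p$ and total momentum. Let $\Pi$ exchange the two spins. Then
\begin{gather}
\dot\rho_{{\bf k}_1}|_{ee}=\frac{4\pi}{m^*}\sum_{{\bf k}_2}{\rm tr}_2\Bigl\{
i\re t(\pi)\,[\Pi,R(\alpha)]+\frac12\int_0^{2\pi}\! d\theta\,
\Bigl[\cT R(\alpha-\theta)\cT^\dagger-\tfrac12\{\cT^\dagger\cT,R(\alpha)\}\Bigr]\Bigr\},
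\label{coll}\\
\cT=t-\tilde t\,\Pi,\qquad
t(\theta)=\frac{i}{2\pi}\sum_{l=-\infty}^{\infty}(S_l-1)e^{il\theta},\qquad
\tilde t(\theta)=t(\theta+\pi),
\end{gather}
where $S_l=S_{-l}=e^{2i\delta_l}$ and $\delta_l$ are the phase shifts. In the Born approximation $t=m^*V_q/4\pi$, with $q=2p|\sin(\theta/2)|$. The first term of Eq.~(\ref{coll}) is then the HF term of Ref.~\onlinecite{ww}, and the second is the usual nondegenerate Coulomb collision integral, including exchange.

Equation~(\ref{coll}) is diagonal in the harmonics $R=\sum_jR_je^{ij\alpha}$. Since $R(\alpha+\pi)=\Pi R(\alpha)\Pi$, the harmonic $R_j$ commutes with $\Pi$ for even $j$ and anticommutes with it for odd $j$. Hence $\cT R_j\cT^\dagger$ equals $[|t|^2+|\tilde t|^2-2\re(t\tilde t^*)\Pi]R_j$ for even $j$ and $[|t|^2-|\tilde t|^2+2i\im(t\tilde t^*)\Pi]R_j$ for odd $j$. It follows that
\begin{equation}
\dot\rho_{{\bf k}_1}|_{ee}=-\frac4{m^*}\sum_{{\bf k}_2}{\rm tr}_2\Bigl[
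\sum_{j\ \rm even}(D_j-X_j\Pi)R_je^{ij\alpha}
+\sum_{j\ \rm odd}(D_j-iW_j\Pi)R_je^{ij\alpha}\Bigr],
\label{diag}
\end{equation}
where, with $\Delta_{lj}=\delta_{l+j}-\delta_l$,
\begin{align}
D_j&=\pi\int|t|^2(1-\cos j\theta)\,d\theta=\sum_l\sin^2\Delta_{lj},\nonumber\\
X_j&=\pi\int\re(t\tilde t^*)(1-\cos j\theta)\,d\theta=\sum_l(-1)^l\sin^2\Delta_{lj},\label{DXW}\\
W_j&=2\pi\re t(\pi)+\pi\int\im(t\tilde t^*)\cos j\theta\,d\theta
=\tfrac12\sum_l(-1)^l\sin2\Delta_{lj}.\nonumber
\end{align}
The sums follow from Parseval's formula and $\sum_l(-1)^l(S_l-1)=-2\pi i\,t(\pi)$. The coefficients are even in $j$, and $|X_j|\le D_j$.

For the two-dimensional Coulomb potential,\cite{stern}
\begin{equation}
S_l=\frac{\Gamma(l+\frac12+i\eta)}{\Gamma(l+\frac12-i\eta)},\qquad \eta=\frac{m^*e^2}{2\kappa_0p},
\end{equation}
up to an $l$-independent phase that contains the screening length and cancels in $\Delta_{lj}$. For $j>0$ a partial-fraction expansion gives
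\[
e^{2i\Delta_{lj}}=\prod_{n=0}^{j-1}\frac{l+n+\frac12+i\eta}{l+n+\frac12-i\eta}
=1+\sum_{n=0}^{j-1}\frac{c_n}{l+n+\frac12-i\eta},\qquad \sum_nc_n=2ij\eta .
\]
For $j=2$ the residues are $c_{0,1}=2i\eta(1\pm2i\eta)$. The symmetric sums $\sum_l(l+\frac12-i\eta)^{-1}=i\pi\tanh\pi\eta$ and $\sum_l(-1)^l(l+\frac12-i\eta)^{-1}=\pi/\cosh\pi\eta$ now yield
\begin{equation}
D_j=|j|\,z\tanh z,\qquad W_1=\frac{z}{\cosh z},\qquad X_2=\frac{4z^2}{\pi\cosh z},
\label{coul}
\end{equation}
with $z=\pi\eta$ from here on. In terms of the reduced collision energy $x=p^2/m^*k_BT$,
\begin{equation}
z^2=\frac{T_C}{xT},\qquad k_BT_C=\frac{\pi^2m^*e^4}{4\kappa_0^2}.
\end{equation}
The factor $\tanh z$ is the one in the known exact cross section.\cite{stern} The coefficient $W_1$ is the all-order form of the HF term. The Born and HF values, $D_1=z^2$ and $W_1=z$, are recovered only for $T\gg T_C$.

We start from a Maxwell distribution $M_{\bf k}$, normalized to unity, with an arbitrary polarization ${\bf P}=P{\bf n}$, $0\le P\le1$. Collisions leave this state unchanged, because $D_0=X_0=0$. The DP term generates a small correction perpendicular to ${\bf P}$, so we write
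\[
\rho_{\bf k}=\tfrac12NM_{\bf k}[1+({\bf P}+\boldsymbol\phi_{\bf k})\cdot\boldsymbol\sigma],\qquad \boldsymbol\phi_{\bf k}\perp{\bf P}.
\]
To first order in $\boldsymbol\phi$, and up to a common factor, ${\rm tr}_2R$ changes by $\boldsymbol\phi_{{\bf k}_1}\cdot\boldsymbol\sigma$. Using ${\rm tr}_2\Pi R=\rho_{{\bf k}_2}\rho_{{\bf k}_1}$, we find that ${\rm tr}_2\Pi R$ changes by $\frac12[\boldsymbol\phi_{{\bf k}_1}+\boldsymbol\phi_{{\bf k}_2}+i{\bf P}\times(\boldsymbol\phi_{{\bf k}_1}-\boldsymbol\phi_{{\bf k}_2})]\cdot\boldsymbol\sigma$. The sum contains the even harmonics and the difference contains the odd ones. Equation~(\ref{diag}) therefore gives
\begin{equation}
\dot{\boldsymbol\phi}|_{ee}=-\nu\,(\cD\boldsymbol\phi+{\bf P}\times\cW\boldsymbol\phi),\qquad \nu=4N/m^* .
\end{equation}

To specify $\cD$ and $\cW$, put $u=(k_x+ik_y)/k_T$ and $(\psi,\phi)=\sum_{\bf k}M_{\bf k}\psi^*\phi$. For a pair of electrons, put $U=(u_1+u_2)/\sqrt2$ and $v=(u_1-u_2)/\sqrt2=\sqrt x\,e^{i\alpha}$. Let $\langle\cdots\rangle$ be the Maxwell average over both electrons. Under this average $U$ and $v$ are independent Gaussian variables, and $\langle f(x)\rangle=\int_0^\infty fe^{-x}dx$. Expanding $\phi(u_1)=\sum_j\phi^{(j)}(U,x)e^{ij\alpha}$, we have
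\begin{equation}
(\phi,\cD\phi)=\sum_{j\ \rm odd}\langle D_j|\phi^{(j)}|^2\rangle
+\sum_{j\ \rm even}\langle(D_j-X_j)|\phi^{(j)}|^2\rangle,\qquad
(\phi,\cW\phi)=\sum_{j\ \rm odd}\langle W_j|\phi^{(j)}|^2\rangle .
\label{forms}
\end{equation}
Isotropic phonon and impurity scattering adds $-\nu\cD'\boldsymbol\phi$ to $\dot{\boldsymbol\phi}$. By detailed balance, $\cD'$ is real, symmetric and nonnegative.

In the motional-narrowing regime, the collision terms balance the source ${\bf h}\times{\bf P}$, and $\dot{\bf P}=g\mu_B{\bf B}\times{\bf P}+\sum_{\bf k}M_{\bf k}{\bf h}\times\boldsymbol\phi$. On vectors perpendicular to ${\bf n}$, the operation ${\bf n}\times$ acts as $i$. The reflections $k_y\to-k_y$ and $k_x\leftrightarrow k_y$ show that $h_x$ and $h_y$ contribute equally and without cross terms. Eliminating $\boldsymbol\phi$, we obtain
\begin{gather}
\dot{\bf P}=\bigl[g\mu_B{\bf B}+\tfrac12\im G\;n_z\hat{\bf z}\bigr]\times{\bf P}
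-\tfrac12\re G\,({\bf P}+P_z\hat{\bf z}),\label{bloch}\\
G=\nu^{-1}\bigl(h_-,(\cD+\cD'+iP\cW)^{-1}h_-\bigr),\qquad h_-=h_x-ih_y .\nonumber
\end{gather}
We define the spin dephasing time by $1/\tau=\re G$. This is the decay rate of $P_z$ at $B=0$. If the spin precesses many times about ${\bf B}$ within $\tau$, the envelope of the incoherently summed coherence used in Ref.~\onlinecite{ww} decays at the rate $3/4\tau$.

We expand in the Sonine functions $e_n=uL_n^1(|u|^2)$, where $L_n^m$ are Laguerre polynomials and $(e_n,e_{n'})=(n+1)\delta_{nn'}$. The DP term becomes
\begin{equation}
h_-=-\Omega\,[e_0+\xi(e_1+u^{*3})],\qquad
\Omega=\gamma k_T\Bigl(\frac{\pi^2}{a^2}-\frac{k_T^2}{2}\Bigr),\qquad
\xi=\frac{\gamma k_T^3}{4\Omega}.
\end{equation}
In a narrow well $\xi$ is small. We first set $\xi=0$ and $\cD'=0$, and restore both below. Then
\begin{equation}
\tau=\frac{\nu}{\Omega^2}\frac{|\zeta|^2}{\re\zeta},\qquad
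\frac1\zeta=\bigl(e_0,(\cD+iP\cW)^{-1}e_0\bigr).
\label{tau}
\end{equation}
At $P=0$, $\zeta$ reduces to $\zeta_0=\min(\phi,\cD\phi)$, where the minimum is taken under the condition $(e_0,\phi)=1$. The usual first Sonine approximation replaces $\zeta_0$ by $\bar D=(e_0,\cD e_0)=\langle xD_1\rangle/2$.

Our central result is that, for small polarization,
\begin{equation}
\boxed{\;\frac{\nu\Lambda}{\Omega^2}\le\tau\le\frac{52}{49}\,\frac{\nu\Lambda}{\Omega^2},\qquad
\Lambda=\frac1{14}\int_0^\infty x(x+5)\,D_1(x)\,e^{-x}\,dx\;}
\label{main}
\end{equation}
so that $\tau=1.03\,\nu\Lambda/\Omega^2$ to within 3\%. It holds for every interaction with the following three properties:
\begin{enumerate}
\item[(i)] $D_j\ge D_1$ for odd $j$;
\item[(ii)] $D_2-X_2\le2D_1$;
\item[(iii)] $D_1(x)$ is a superposition, with nonnegative weights, of the functions $(1-e^{-sx})/x$, $0<s\le\infty$.
\end{enumerate}

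For the exact Coulomb interaction, (i) and (ii) are read off from Eq.~(\ref{coul}). Moreover, $D_1=\sum_l\eta^2/[\eta^2+(l+\frac12)^2]$ is a sum of terms $c/(x+c)$ with $c>0$. Property (iii) follows from
\[
\frac1{x+c}=c\int_0^\infty e^{-cs}\,\frac{1-e^{-sx}}{x}\,ds .
\]

The screened Born interaction of Ref.~\onlinecite{ww}, $t\propto1/(q+q_0)$, also qualifies for every $q_0$. On $[0,\pi]$ the function $t^2$ decreases, while $\sin\theta-j^{-1}\sin j\theta$ is nonnegative and vanishes at both ends. Integrating $t^2(\cos\theta-\cos j\theta)$ by parts gives (i). Next, $t^2(1-\cos\theta)$ does not decrease, so $2D_1-D_2=-4\pi\int_0^\pi t^2(1-\cos\theta)\cos\theta\,d\theta\ge0$. Together with $X_2\ge0$ this gives (ii). Finally, (iii) follows at each angle from
\[
\frac1{(\sqrt x+c)^2}=\frac{2c}{\pi}\int_0^\infty\frac{\sqrt w\,dw}{(w+c^2)^2(x+w)} .
\]

To prove Eq.~(\ref{main}) we use a trial function for one bound and an estimate of its residual for the other, in the spirit of the two-sided transport bounds of Jensen, Smith and Wilkins.\cite{jsw} By (i) and Eq.~(\ref{forms}),
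\begin{equation}
(\phi,\cD\phi)\ge(\phi,\cK\phi)\equiv\sum_{j\ \rm odd}\langle D_1|\phi^{(j)}|^2\rangle
=\tfrac14\langle D_1|\phi(u_1)-\phi(u_2)|^2\rangle .
\label{K}
\end{equation}
We need the action of $\cK$ and $\cD$ on $e_0$ and $e_1$. The function $(-1)^nn!\,e_n$ is the Wick-ordered monomial ${:}u^{n+1}u^{*n}{:}$, to which the binomial theorem applies with $u_1=(U+v)/\sqrt2$. This gives
\begin{equation}
e_n(u_1)=2^{-n-1/2}\Bigl\{vL_n^1+(n+1)\bigl[(1-|U|^2)v-\tfrac12U^2v^*\bigr]L_{n-1}^1
-U^*v^2L_{n-1}^2+\cdots\Bigr\},
\label{add}
\end{equation}
where the polynomials have argument $x$ and $L_{-1}^m=0$. Each omitted term either is independent of $\alpha$, or contains a polynomial in $U$ orthogonal to $1$, $1-|U|^2$, $U^2$ and $U^*$. For $n=0,1$ only the first kind occurs. With $L_1^1L_n^1=(n+1)(L_{n+1}^1+L_{n-1}^1)-2nL_n^1$, we find
\begin{align}
(e_n,\cK e_0)&=(e_n,\cD e_0)=2^{-n-1}\langle xD_1L_n^1\rangle,\nonumber\\
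(e_n,\cK e_1)&=2^{-n-2}\bigl\langle xD_1[(n+1)L_{n+1}^1-2nL_n^1+4(n+1)L_{n-1}^1]\bigr\rangle,\label{me}\\
(e_n,\cD e_1)&=(e_n,\cK e_1)+2^{-n-2}\langle x^2(D_2-X_2)L_{n-1}^2\rangle .\nonumber
\end{align}
Let $\psi=e_0-e_1/7$. By (ii) and Eqs.~(\ref{K}) and (\ref{me}), Eq.~(\ref{main}) follows from the two inequalities
\begin{equation}
(\psi,\cK\psi)+\frac{\langle x^2D_1\rangle}{196}\le\frac{52}{49}\Lambda,\qquad
(\phi,\cK\phi)\ge\Lambda\quad\text{whenever }(e_0,\phi)=1 .
\label{two}
\end{equation}

Both inequalities are linear in $D_1$. By (iii) it is enough to prove them for $D_1=(1-e^{-sx})/x$. Put $y=s/(1+s)\in(0,1]$ and $C=4-y+y^2$. Integrating $\langle xe^{-sx}L_n^1\rangle=(n+1)s^n/(1+s)^{n+2}$ over $s$ gives $\langle xD_1L_n^1\rangle=y^{n+1}$. Hence $\bar D=y/2$, $\Lambda=\bar D(1-y/7)$, $\langle x^2D_1\rangle=y(2-y)$, and
\begin{equation}
(e_n,\cK e_0)=(y/2)^{n+1},\qquad
(e_n,\cK e_1)=\tfrac14(y/2)^n[(n+1)C-(n-1)y]\quad(n\ge1).
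\label{mey}
\end{equation}
The left side of the first inequality is $\bar D[1-y/7+(6-2y+y^2)/98]$. Since $6-2y+y^2\le6(1-y/7)$, that inequality is proved. We also see that $\Lambda\ge6\bar D/7$.

For the second inequality, let $r$ be any function orthogonal to $1$, $u$ and $u^*$. Write $\delta r=r(u_1)-r(u_2)$, and similarly $\delta\chi$. Then $(r,\chi)=\frac12\langle\delta r^*\delta\chi\rangle$. Also $\langle|\delta r|^2\rangle=2(r,r)$ and $\langle x|\delta r|^2\rangle=(r,(1+|u|^2)r)$, because orthogonality removes the cross terms. Since $1/D_1\le x+1/s$, the Cauchy-Schwarz inequality gives
\begin{equation}
\bar D\,|(r,\chi)|^2\le Q_y(r)\,(\chi,\cK\chi),\qquad
Q_y(r)=(1-y)(r,r)+\tfrac y2\bigl(r,(1+|u|^2)r\bigr).
\label{res}
\end{equation}
Now take $\phi_*=e_0-(y/C)e_1$. By Eq.~(\ref{mey}),
\begin{equation}
\cK\phi_*=\bar D\Bigl(1-\frac{y^2}{2C}\Bigr)e_0-\frac{\bar D}2\Bigl(1-\frac yC\Bigr)F,\qquad
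F=\sum_{n\ge2}\Bigl(\frac y2\Bigr)^n\frac{n-1}{n+1}\,e_n .
\end{equation}
The matrix of $|u|^2$ is tridiagonal, with $(e_n,|u|^2e_n)=2(n+1)^2$ and $(e_n,|u|^2e_{n+1})=-(n+1)(n+2)$. Summing the series, we get
\[
(F,F)\le\Bigl(16\ln\frac43-\frac{41}9\Bigr)y^4<0.0474\,y^4,\qquad
(F,|u|^2F)=\frac{2y^4}{(2-y)(2+y)^3}\le\frac2{27}.
\]
Because $(2-y)y^3\le1$, these imply $Q_y(F)<0.061\,y$. Any $\phi$ with $(e_0,\phi)=1$ has the form $\phi_*+\chi$ with $(e_0,\chi)=0$. Expanding $(\phi,\cK\phi)$, applying Eq.~(\ref{res}) and completing the square, we obtain
\begin{equation}
(\phi,\cK\phi)\ge\bar D\Bigl[1-\frac{y^2}{2C}-\frac{Q_y(F)}4\Bigr]
\ge\bar D\Bigl[1-\frac y8-\frac y{56}\Bigr]=\Lambda ,
\label{square}
\end{equation}
where we used $C\ge4y$. This completes the proof of Eq.~(\ref{main}).

Equation~(\ref{res}) also extends by linearity to every interaction obeying (i) and (iii):
\begin{equation}
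\bar D\,|(r,\chi)|^2\le Q(r)\,(\chi,\cD\chi),\qquad Q=\max(Q_0,Q_1).
\label{res2}
\end{equation}

We next turn to arbitrary polarization. Let $\phi=e_0+\chi$, with $(e_0,\chi)=0$, solve $(\cD+iP\cW)\phi=\zeta e_0$. The following steps hold at every order of the Sonine expansion, and hence in its limit. First, $\re\zeta=(\phi,\cD\phi)\ge\zeta_0$. Second, $\zeta=(e_0,(\cD+iP\cW)\phi)$ involves only the harmonic $j=1$, so the Cauchy-Schwarz inequality gives $|\zeta|^2\le\frac12\langle x(D_1+P^2W_1^2/D_1)\rangle\re\zeta$. With Eqs.~(\ref{coul}) and (\ref{tau}), this yields at every coupling
\begin{equation}
\tau(0)\le\tau(P)\le\frac{\nu}{\Omega^2}\Bigl[\bar D+P^2\Bigl\langle\frac{xz}{\sinh2z}\Bigr\rangle\Bigr].
\label{allP}
\end{equation}

We can also bound both parts of $\zeta$. Define
\[
\bar W=\tfrac12\langle xW_1\rangle,\qquad \sigma_W^2=\langle xW_1^2\rangle-\langle xW_1\rangle^2,\qquad
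\epsilon_D=\bar D-\Lambda\le\frac{\bar D}7,\qquad \epsilon_W=\frac{\sigma_W^2}{5\bar D}.
\]
Then
\begin{equation}
\Lambda\le\re\zeta\le\bar D+P^2\epsilon_W,\qquad
|\im\zeta-P\bar W|\le\tfrac12\bigl(\sqrt{\epsilon_D}+P\sqrt{\epsilon_W}\bigr)^2 .
\label{disc}
\end{equation}
These are explicit error bounds for the estimate $\tau\simeq(\nu/\Omega^2)(\bar D+P^2\bar W^2/\bar D)$. The quadratic dependence on $P$ is familiar from the Leggett-Rice effect\cite{lr,ll} and from the HF theory of DP dephasing.\cite{gi2} Here both coefficients are given to all orders in $e^2$.

To prove Eq.~(\ref{disc}), give the span of $e_1,e_2,\dots$ the scalar product $[\chi,\chi']=(\chi,\cD\chi')$, with norm $\|\cdot\|$. Define $\beta_D$ and $\beta_W$ by $[\beta_D,\chi]=(e_0,\cD\chi)$ and $[\beta_W,\chi]=(e_0,\cW\chi)$. Both have real Sonine coefficients. The minimum principle gives $\|\beta_D\|^2=\bar D-\zeta_0\le\epsilon_D$.

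By Eq.~(\ref{add}), the function $r=\cW e_0-\bar We_0$ has the coefficient $2^{-n-1}w_n$ along $e_n/\sqrt{n+1}$ for $n\ge1$, where $w_n=\langle xW_1L_n^1\rangle/\sqrt{n+1}$. Parseval's formula gives $\sum_{n\ge1}w_n^2=\sigma_W^2$, so $Q_0(r)\le\sigma_W^2/16$. As a quadratic form in the $w_n$, $Q_1(r)$ has the diagonal entries $(2n+3)2^{-2n-3}$ and the adjacent entries $-2^{-2n-4}\sqrt{(n+1)(n+2)}$. Its largest absolute row sum is $5/32+\sqrt6/64<1/5$. Equation~(\ref{res2}) therefore gives $\|\beta_W\|^2\le\epsilon_W$.

Put $\beta_\pm=\beta_D\pm iP\beta_W$. The real part of $(\chi,(\cD+iP\cW)\phi)=0$ reads $\|\chi+\beta_+/2\|=\|\beta_+\|/2$, while $\zeta=\bar D+iP\bar W+[\beta_-,\chi]$. Thus $\zeta$ lies in the disc of radius $\frac12(\|\beta_D\|^2+P^2\|\beta_W\|^2)$ centered at
\[
\bar D+iP\bar W-\tfrac12\bigl(\|\beta_D\|^2-P^2\|\beta_W\|^2\bigr)-iP[\beta_D,\beta_W].
\]
Together with $\re\zeta\ge\zeta_0\ge\Lambda$, this proves Eq.~(\ref{disc}).

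We now restore the two terms set aside. Let $\tau_{sp}$ be the dephasing time obtained from $\cD'$ alone. The minimum of a sum of quadratic forms is at least the sum of their minima, and $e_0$ is an allowed trial function. With all three scattering mechanisms we therefore have
\begin{equation}
\tau(P)\ge\tau(0)\ge\tau_{sp}+\frac{\nu\Lambda}{\Omega^2},\qquad
\tau(0)\le\frac{\nu}{\Omega^2}\Bigl[(e_0,\cD'e_0)+\frac76\Lambda\Bigr].
\label{sp}
\end{equation}

For the cubic term, take $P=0$ and $\cD'=0$, and let $\phi_0$ be the minimizer that defines $\zeta_0$. It satisfies $(\chi,\cD\phi_0)=0$ for all $\chi\perp e_0$. Consequently
\[
\frac{\nu}{\Omega^2\tau}=\frac{|1+\xi(e_1,\phi_0)|^2}{\zeta_0}
+\xi^2\sup_{\chi\perp e_0}\frac{|(e_1+u^{*3},\chi)|^2}{(\chi,\cD\chi)} .
\]
Here $Q(e_1)=5$ and $Q(e_1+u^{*3})=20$. Equation~(\ref{res2}) gives $|(e_1,\phi_0)|^2\le5(\bar D-\zeta_0)/\bar D<1$ and bounds the supremum by $20/\zeta_0$. For $0\le\xi\le1$, the cubic term thus multiplies $1/\tau$ by a factor between $(1-\xi)^2$ and $(1+\xi)^2+20\xi^2$. In a 6~nm GaAs well, $\xi=0.017$ at 120~K and $0.045$ at 300~K.

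To compare with earlier work, we first sharpen Eq.~(\ref{main}) in the unscreened Born limit. Apart from the common factor $T_C/T$, we then have $D_1=1/x$ and $D_2-X_2=(b-8)/x$. The constant is $b=10-4/\pi$, or $b=10$ if exchange is neglected. Equation~(\ref{me}) gives $(e_n,\cD e_1)=2^{-n-2}[3(n-1)+b]$ for $n\ge1$. Hence $\cD(e_0-2e_1/b)=\bar D[(1-1/b)e_0-3F/b]$, with $F$ taken at $y=1$. Completing the square as in Eq.~(\ref{square}), we find
\begin{equation}
1-\frac1b-\frac{0.55}{b^2}\le\frac{\zeta_0}{\bar D}\le1-\frac1b .
\label{born0}
\end{equation}
In this limit $\nu\bar D=\pi^2/2\tau_{ee}$, where $\tau_{ee}=\kappa_0^2k_BT/e^4N$. With exchange included, the Born dephasing time $\tau_B$ obeys
\begin{equation}
4.33<\Omega^2\tau_{ee}\,\tau_B<4.37 .
\label{born}
\end{equation}

Glazov and Ivchenko\cite{gi1,gi3} write $1/\tau_B=2I\Omega^2\tau_{ee}$ and report $I\approx0.027$ without exchange, from a Monte Carlo integration. Equation~(\ref{born0}) gives $0.112<I<0.114$. The difference is not one of convention. In their own Eqs.~(33) and (35) of Ref.~\onlinecite{gi3}, the trial function $Ke^{-K^2}$ has the Rayleigh quotient $\pi^2/4$, which already implies $I\ge1/\pi^2$. The coefficient 35.7 quoted for the corresponding collision rate in Ref.~\onlinecite{leyland} should likewise be replaced by that of Eq.~(\ref{born}).

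For GaAs we use the parameters of Ref.~\onlinecite{ww}, $m^*=0.067m_0$ and $\kappa_0=12.9$. They give $k_BT_C=27.0$~meV, or $T_C=314$~K. The continued fraction of $\tanh z$ shows that $\tanh z/z$ lies between the values of $1-z^2/[3(1+\lambda z^2)]$ at $\lambda=1/3$ and $\lambda=2/5$. The ratio of $\Lambda$ to its Born value $\Lambda_B=3T_C/7T$ therefore lies between the two corresponding values of
\begin{equation}
1-\frac{T_C}{18T}\bigl[1+(5-w)e^wE_1(w)\bigr],\qquad w=\lambda T_C/T,
\label{E1}
\end{equation}
where $E_1$ is the exponential integral. Table~\ref{tab} lists the resulting intervals.

\begin{table}[htb]
\centering
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$T$ (K) & $T_C/T$ & $\Lambda/\Lambda_B$ & $\tau/\tau_B$\\
\hline
120 & 2.61 & 0.46--0.53 & 0.44--0.55\\
200 & 1.57 & 0.56--0.61 & 0.54--0.63\\
300 & 1.05 & 0.63--0.67 & 0.61--0.70\\
\hline\hline
\end{tabular}
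\caption{Coulomb-limited dephasing time of a dilute, narrow GaAs QW at small polarization, relative to its Born value. The intervals follow from Eqs.~(\ref{main}), (\ref{born0}) and (\ref{E1}) and are rounded outward.}
\label{tab}
\end{table}

The table shows that the Born approximation is inaccurate for dilute GaAs wells all the way up to room temperature. It overestimates the collision rate, and hence the motional narrowing. The temperature law also changes. Since $\Omega^2\propto T$ in a narrow well, the Born result is $\tau\propto NT^{-2}$. For $T\ll T_C$, with the gas still dilute, Eq.~(\ref{main}) gives $\Lambda\simeq\frac{13}{56}(\pi T_C/T)^{1/2}$, so that $\tau$ scales as $NT^{-3/2}$. In the same limit $\bar W$ vanishes faster than any power of $T/T_C$, whereas its HF value grows as $T^{-1/2}$. Physically, the repulsion keeps slow electrons too far apart to exchange their spins.

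Equation~(\ref{sp}) also bears on the interpretation of Ref.~\onlinecite{ww}, where the many-body time was reported to be about ten times shorter than the single-particle time. In the regime treated here, if both are computed from the same phonon and impurity scattering, the many-body time is longer by at least $\nu\Lambda/\Omega^2$. The sign of this difference agrees with Refs.~\onlinecite{gi1} and \onlinecite{leyland}. We do not attempt a fit to the data of Ref.~\onlinecite{mali}. At the density $2\times10^{11}$~cm$^{-2}$ used for those samples, screening and degeneracy are not negligible, and the finite well width also softens the interaction. The unscreened results apply at densities of order $10^{10}$~cm$^{-2}$ and below, where phonon scattering must be added through Eq.~(\ref{sp}). Equations~(\ref{DXW}) and (\ref{bloch}) hold for a screened or softened potential once its phase shifts are known. We have not treated the degenerate gas.

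In summary, we have summed the collision and HF terms of the kinetic Bloch equations to all orders in the Coulomb interaction for a dilute electron gas in a QW. At small polarization, one integral fixes the Coulomb-limited DP dephasing time of a narrow well to within 3\% at every coupling strength. The same is true for the screened Born model at every screening length. Explicit bounds cover arbitrary polarization, phonon and impurity scattering, and the cubic DP term. In dilute GaAs wells between 120 and 300~K, the higher orders shorten the Coulomb-limited dephasing time by roughly one third to one half.

\begin{thebibliography}{99}
\bibitem{wolf} S. A. Wolf {\em et al.}, Science {\bf 294}, 1488 (2001); I. \v Zuti\'c, J. Fabian, and S. Das Sarma, Rev. Mod. Phys. {\bf 76}, 323 (2004).
\bibitem{dp} M. I. D'yakonov and V. I. Perel', Sov. Phys. Solid State {\bf 13}, 3023 (1972); M. I. D'yakonov and V. Yu. Kachorovskii, Sov. Phys. Semicond. {\bf 20}, 110 (1986).
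\bibitem{wuning} M. W. Wu and C. Z. Ning, Eur. Phys. J. B {\bf 18}, 373 (2000).
\bibitem{gi1} M. M. Glazov and E. L. Ivchenko, JETP Lett. {\bf 75}, 403 (2002).
\bibitem{ww} M. Q. Weng and M. W. Wu, arXiv:cond-mat/0305686.
\bibitem{mali} A. Malinowski {\em et al.}, Phys. Rev. B {\bf 62}, 13034 (2000).
\bibitem{ww2} M. Q. Weng and M. W. Wu, Phys. Rev. B {\bf 68}, 075312 (2003).
\bibitem{leyland} W. J. H. Leyland {\em et al.}, Phys. Rev. B {\bf 75}, 165309 (2007).
\bibitem{stich} D. Stich {\em et al.}, Phys. Rev. B {\bf 76}, 205301 (2007).
\bibitem{gi2} M. M. Glazov and E. L. Ivchenko, JETP {\bf 99}, 1279 (2004).
\bibitem{review} M. W. Wu, J. H. Jiang, and M. Q. Weng, Phys. Rep. {\bf 493}, 61 (2010).
\bibitem{mower} M. D. Mower, G. Vignale, and I. V. Tokatly, Phys. Rev. B {\bf 83}, 155205 (2011).
\bibitem{xu} J. Xu, A. Habib, R. Sundararaman, and Y. Ping, Phys. Rev. B {\bf 104}, 184418 (2021).
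\bibitem{marchetti} G. Marchetti, M. Hodgson, J. McHugh, R. Chantrell, and I. D'Amico, Materials {\bf 7}, 2795 (2014); G. Marchetti, arXiv:2308.14102.
\bibitem{ll} C. Lhuillier and F. Lalo\"e, J. Phys. (Paris) {\bf 43}, 197 (1982); {\bf 43}, 225 (1982).
\bibitem{atoms} G. M. Bruun, Phys. Rev. A {\bf 85}, 013636 (2012); T. Enss, Phys. Rev. A {\bf 88}, 033630 (2013).
\bibitem{stern} F. Stern and W. E. Howard, Phys. Rev. {\bf 163}, 816 (1967); G. Barton, Am. J. Phys. {\bf 51}, 420 (1983).
\bibitem{jsw} H. H. Jensen, H. Smith, and J. W. Wilkins, Phys. Rev. {\bf 185}, 323 (1969).
\bibitem{lr} A. J. Leggett and M. J. Rice, Phys. Rev. Lett. {\bf 20}, 586 (1968).
\bibitem{gi3} M. M. Glazov and E. L. Ivchenko, arXiv:cond-mat/0301519.
\end{thebibliography}

\end{document}
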